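\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathcal G}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title[A law of the logarithm for the spectral radius]{Edge correlations in the non-Hermitian minor process and a law of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

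\begin{abstract}
Let $\sqrt n+r_n$ be the spectral radius of the $n\times n$ corner of an infinite array of i.i.d.\ centered variables with unit variance and finite moments. The entries are either real ($\beta=1$) or complex with vanishing second moment ($\beta=2$). We prove that, almost surely,
\[
\limsup_{n\to\infty}\frac{r_n}{\sqrt{\log n}}=\frac1{\sqrt2},\qquad
\liminf_{n\to\infty}\big(4r_n^2-\log n+4\log\log n\big)=\log\frac{\beta^2}{2\pi}.
\]
We also find both envelopes of the rightmost eigenvalue, whose upper constant depends on $\beta$. The proof shows that the extreme eigenvalues lose their memory after $n^{1/2+o(1)}$ rows and columns are added.
\end{abstract}
\maketitle

\section{Introduction}
The spectral radius of an $n\times n$ matrix with i.i.d.\ standardized entries obeys a strong law of large numbers. Under moment assumptions it is almost surely at most $(1+o(1))\sqrt n$, by theorems of Geman \cite{Ge} and of Bai and Yin \cite{BY}, and the circular law gives the matching lower bound. The subject of this paper is the corresponding law of the iterated logarithm: how far does the spectral radius stray from $\sqrt n$ along a single growing matrix?

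Let $\{\xi_{i,j}\}_{i,j\ge1}$ be i.i.d.\ random variables such that
\begin{enumerate}
\item $\E\xi_{1,1}=0$ and $\E|\xi_{1,1}|^2=1$,
\item $\E|\xi_{1,1}|^p<\infty$ for all $p$, and
\item either $\xi_{1,1}$ is real, and we set $\beta=1$, or $\E\xi_{1,1}^2=0$, and we set $\beta=2$.
\end{enumerate}
No density is assumed. The matrices $X_n=(\xi_{i,j})_{i,j=1}^n$ form the \emph{non-Hermitian minor process}. Put
\[
r_n=\max_{\lambda\in\spec X_n}|\lambda|-\sqrt n,\qquad
a_n=\max_{\lambda\in\spec X_n}\Re\lambda-\sqrt n .
\]
Our first result identifies the upper limits.

\begin{theorem}\label{thm:upper}
Almost surely,
\[
\limsup_{n\to\infty}\frac{r_n}{\sqrt{\log n}}=\frac1{\sqrt2},\qquad
\limsup_{n\to\infty}\frac{a_n}{\sqrt{\log n}}=
\begin{cases}1/\sqrt2,&\beta=1,\\ \sqrt{3/8},&\beta=2.\end{cases}
\]
\end{theorem}

Downward fluctuations are much smaller, and the dependence between the matrices is visible only in the third term of an expansion.

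\begin{theorem}\label{thm:lower}
Almost surely, $r_n$ and $a_n$ are positive for all large $n$, and
\begin{align*}
\liminf_{n\to\infty}\big(4r_n^2-\log n+4\log\log n\big)&=\log\frac{\beta^2}{2\pi},\\
\liminf_{n\to\infty}\big(8a_n^2-\log n+9\log\log n\big)&=\log\frac{\beta^4}{2\pi^4}.
\end{align*}
\end{theorem}

For Hermitian matrices the question was asked by Kalai \cite{Ka}. Paquette and Zeitouni \cite{PZ} found the upper limit for the GUE minor process, and Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK} found the lower limit. Wigner matrices were treated in \cite{BCEHK}, complex sample covariance matrices in \cite{Ya}, and $\beta$-corners processes in \cite{BX}.

In the non-Hermitian setting much is known for one $n$ at a time. Convergence of the normalized spectral radius in probability needs only two moments \cite{BCG}, and $|r_n|\le n^{\epsilon}$ with very high probability \cite{AEK}. For Gaussian entries, $r_n$ and $a_n$ have Gumbel fluctuations around $\sqrt{(\log n)/4}$ and $\sqrt{(\log n)/8}$, see \cite{Ri,RS,Be,CESX1}. For general complex entries, precise asymptotics are in \cite{CESX2,CEX1} and the Gumbel law is in \cite{CEX2}. Such results cannot determine the constants above, which depend on the coupling. For independent complex Gaussian matrices, for instance, the upper constant for $r_n$ is $\sqrt3/2$. The joint law of the minors was first studied by Cipolloni, Erd\H{o}s and Kolupaiev \cite{CEK}, who obtained central limit theorems for linear statistics. To our knowledge, Theorems \ref{thm:upper} and \ref{thm:lower} are new even for Gaussian entries.

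The guiding idea comes from \cite{PZ}. One finds the number of steps after which the edge of the minor process is renewed, by proving a correlation estimate below that scale and a decorrelation estimate above it. Both must be accurate enough for polynomially rare events. Tail estimates then give the constants. For GUE the scale is $n^{2/3}$, and here it turns out to be $n^{1/2}$. Thus the sizes in $[N,2N)$ provide $N^{1/2+o(1)}$ independent trials.

This explains Theorem \ref{thm:upper}. At distance $x$ outside the circle of radius $\sqrt N$, the intensity of eigenvalues is roughly $e^{-2x^2}$. The relevant arc has length of order $N^{1/2}$ for $r_n$ and $N^{1/4}$ for $a_n$, and the constants solve $N^{1/2}e^{-2x^2}=N^{-1/2}$ and $N^{1/4}e^{-2x^2}=N^{-1/2}$. When $\beta=1$ there are also real eigenvalues, of intensity roughly $e^{-x^2}$. They are negligible for typical $n$, but they determine the upper limit of $a_n$.

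The tools that implement this plan for GUE are not available. There is no interlacing, we know of no determinantal formula linking different sizes, and the resolvent of a non-normal matrix need not be small away from its spectrum. We replace them in three steps.

First, we show that outside the disc the resolvent of a Gaussian matrix is at most $N^{1/4+o(1)}$ at every point not extremely close to an eigenvalue, with overwhelming probability. The proof uses the recursion along the Schur form that underlies the work of Bourgade and Dubach \cite{BD} on eigenvector overlaps. An expansion of the determinant into orthogonal terms, as in \cite{BCG}, and Rouch\'e's theorem then give the correlation estimate.

Second, the resolvent bound and the maximum principle let us express the presence of an eigenvalue through maxima and minima of one smooth function of singular values. Girko's formula is not needed. The resulting expressions can be compared by Lindeberg's method, with the smoothed maxima of \cite{Ch,LLM}. That two matching moments suffice at the non-Hermitian edge was discovered in \cite{CES}. A comparison that treats a whole grid of nested matrices at once appears in \cite{Ya}.

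Third, we interpolate between the Gaussian minor process and independent Gaussian matrices. As in \cite{CEX1,BCEHK}, decorrelation comes from small overlaps between singular vectors or eigenvectors. We bound the overlaps by a short argument that removes two rows.

Our estimates locate the renewal scale only up to factors $n^{\epsilon}$. Heuristically, an eigenvalue at distance $x$ from the disc stays within $1/x$ of its position for about $\sqrt n/x$ steps. This suggests the following refinement, which we do not prove.

\begin{conjecture}
Let $\beta=2$ and let $x_n$ increase to infinity. Then $r_n>x_n$ infinitely often, almost surely, if and only if $\sum_n x_n^{-1}e^{-2x_n^2}=\infty$.
\end{conjecture}

\subsection*{Structure of the paper}
Section \ref{sec:est} states the main estimates. Theorems \ref{thm:upper} and \ref{thm:lower} are deduced from them in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:kernel} treats the Ginibre kernels and proves the tail estimates. Section \ref{sec:res} contains the resolvent bounds, and Section \ref{sec:cor} the proof of the correlation estimate. The comparison with Gaussian entries is proved in Section \ref{sec:comp}, and the decorrelation estimate in Section \ref{sec:decor}.

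\section{Tail, correlation and decorrelation estimates}\label{sec:est}

Throughout, $N$ is a large power of $2$, $L=\log N$, and matrix sizes $n,m$ lie in $[N,2N)$. Constants $c,C>0$ may change from line to line and may depend on the entry law and on fixed exponents. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$, uniformly in all parameters. We write $A\prec B$ if $|A|\le N^\kappa B$ w.o.p.\ for every $\kappa>0$. Polynomially many such statements hold simultaneously.

Let $\ell(z)$ be either $|z|$ or $\Re z$. For an $n\times n$ matrix $Y$ set
\[
Z(Y)=\max_{\lambda\in\spec Y}\ell(\lambda)-\sqrt n ,
\]
so that $Z_n:=Z(X_n)$ is $r_n$ or $a_n$. Let $(G_n)$ be the minor process with standard Gaussian entries, real if $\beta=1$ and complex if $\beta=2$. Let $G^{(n)}$ be a copy of $G_n$, with these copies independent of each other and of $(G_n)$. Finally let $I=[\frac13\sqrt L,\sqrt L]$.

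\subsection{Tail estimates}
Define
\[
\mu_n(x)=\frac{n^{1/2}e^{-2x^2}}{4\sqrt{2\pi}\,x^2}\ \text{ if }\ell(z)=|z|,\qquad
\mu_n(x)=\frac{n^{1/4}e^{-2x^2}}{16\pi\,x^{5/2}}\ \text{ if }\ell(z)=\Re z .
\]

\begin{proposition}\label{prop:tail}
Uniformly in even $n$ and $x\in I$, there is a number
\begin{equation}\label{eq:Lambda}
\Lambda=(1+o(1))\tfrac\beta2\,\mu_n(x)+\one_{\beta=1}\,\Theta(x^{-1}e^{-x^2})
\end{equation}
with the following properties.
\begin{enumerate}
\item If $\Lambda\le1$, then $\Lambda/(2L^2)\le\Pr[Z(G_n)>x]\le\Lambda$.
\item If $\Lambda\le L^2$, then $\Pr[Z(G_n)\le x]=e^{-\Lambda+o(1)}$.
\end{enumerate}
\end{proposition}

\subsection{Correlation estimate}
\begin{proposition}\label{prop:cor}
Fix $\epsilon\in(0,\frac14)$. If $n$ is even and $n\le m\le n+N^{1/2-\epsilon}$, then w.o.p.
\[
\big|\max\{Z(G_m),\tfrac14\sqrt L\}-\max\{Z(G_n),\tfrac14\sqrt L\}\big|\le 1/L .
\]
\end{proposition}

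\subsection{Decorrelation and comparison estimates}
Let $\mathcal N\subset[N,2N)$ be a set of integers, and let $x_n\in I$ for $n\in\mathcal N$. For a family $\bY=(Y_n)_{n\in\mathcal N}$, where $Y_n$ is $n\times n$, put
\[
W^+(\bY)=\max_{n\in\mathcal N}\,(Z(Y_n)-x_n),\qquad W^-(\bY)=\min_{n\in\mathcal N}\,(Z(Y_n)-x_n).
\]
We write $\bY\approx\bY'$ if there is $c>0$ such that, for large $N$, for all choices of the $x_n$ and for both signs,
\begin{equation}\label{eq:close}
\Pr[W^\pm(\bY)>1/L]\le\Pr[W^\pm(\bY')>0]+N^{-c},
\end{equation}
and the same holds with $\bY$ and $\bY'$ exchanged.

\begin{proposition}\label{prop:decor}
Fix $\epsilon\in(0,\frac14)$. If $\mathcal N$ consists of even integers at mutual distance at least $N^{1/2+\epsilon}$, then $(G_n)_{n\in\mathcal N}\approx(G^{(n)})_{n\in\mathcal N}$.
\end{proposition}

\begin{proposition}\label{prop:comp}
For every $\mathcal N$, we have $(X_n)_{n\in\mathcal N}\approx(G_n)_{n\in\mathcal N}$.
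\end{proposition}

We use the last three propositions in the following combined form.

\begin{corollary}\label{cor:block}
Fix $\epsilon\in(0,\frac14)$. Let $x_n\in[0.34\sqrt L,0.99\sqrt L]$, $N\le n<2N$, satisfy $|x_{n+1}-x_n|\le N^{-3/4}$, and let $p_n=\Pr[Z(G_n)>x_n]$. There are sets $\mathcal D,\mathcal S$ of even integers in $[N,2N)$, with $|\mathcal D|=\Theta(N^{1/2+\epsilon})$ and $|\mathcal S|=\Theta(N^{1/2-\epsilon})$, such that
\begin{align}
\Pr[Z_n>x_n+3/L\text{ for some }n]&\le\textstyle\sum_{n\in\mathcal D}p_n+N^{-c},\label{eq:b1}\\
\Pr[Z_n\le x_n-3/L\text{ for some }n]&\le\textstyle\sum_{n\in\mathcal D}(1-p_n)+N^{-c},\label{eq:b2}\\
\Pr[Z_n\le x_n-3/L\text{ for all }n]&\le\textstyle\prod_{n\in\mathcal S}(1-p_n)+N^{-c},\label{eq:b3}\\
\Pr[Z_n>x_n+3/L\text{ for all }n]&\le\textstyle\prod_{n\in\mathcal S}p_n+N^{-c}.\label{eq:b4}
\end{align}
\end{corollary}

\begin{proof}
Let $\mathcal D$ and $\mathcal S$ be the progressions starting at $N$ with steps $2\lfloor N^{1/2-\epsilon}/2\rfloor$ and $2\lceil N^{1/2+\epsilon}\rceil$. Proposition \ref{prop:comp} replaces $X_n$ by $G_n$ at the cost of moving the thresholds by $1/L$. For \eqref{eq:b1} and \eqref{eq:b2}, use Proposition \ref{prop:cor} to replace each size by the last point of $\mathcal D$ not exceeding it, and take a union bound. For \eqref{eq:b3} and \eqref{eq:b4}, discard the sizes outside $\mathcal S$ and apply Proposition \ref{prop:decor}.
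\end{proof}

\subsection{The local law}
For general entries we need two results of Alt, Erd\H{o}s and Kr\"uger \cite{AEK}, which we restate in our normalization. The first is their Theorem 2.1, together with their remark relaxing the density assumption:
\begin{equation}\label{eq:rad}
\max_{\lambda\in\spec X_n}|\lambda|\le\sqrt n+N^{1/4}\quad\text{w.o.p.}
\end{equation}
The second is their Theorem 5.2. Let $Y$ be an $n\times n$ matrix with independent entries, each distributed as $\xi_{1,1}$ or as the corresponding Gaussian. Let
\begin{equation}\label{eq:range}
\sqrt n+1\le|w|\le\sqrt n+2N^{1/4},\qquad
\G(s)=\begin{pmatrix}-is&Y-w\\(Y-w)^*&-is\end{pmatrix}^{-1}.
\end{equation}
Put $\Delta=|w|^2/n-1$ and $s_0=n^{\kappa-1/6}\Delta^{1/6}$, with $\kappa>0$ small and fixed. Then
\begin{equation}\label{eq:ll}
\G_{ab}(s_0)-\mathcal M_{ab}\prec\sqrt{\frac v{ns_0}}+\frac1{ns_0}.
\end{equation}
Here the four $n\times n$ blocks of the deterministic matrix $\mathcal M$ are multiples of the identity. The diagonal blocks equal $iv$, with $0<v\le Cs_0/(n\Delta)$, and the other two are $O(n^{-1/2})$.

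\section{Proof of the upper limit, Theorem \ref{thm:upper}}\label{sec:upper}
Let $b_*$ be the asserted constant. Take $b$ close to $b_*$, and let $x_n=b\sqrt L$. By Proposition \ref{prop:tail}, $p_n=N^{-\gamma(b)+o(1)}$ for even $n$, where $\gamma(b)$ is given by
\[
\begin{array}{c|cc}
&\beta=2&\beta=1\\ \hline
r_n&2b^2-\frac12&\min\{2b^2-\frac12,\,b^2\}\\[2pt]
a_n&2b^2-\frac14&\min\{2b^2-\frac14,\,b^2\}
\end{array}
\]
In each case $\gamma$ is strictly increasing and $\gamma(b_*)=\frac12$.

If $b>b_*$, choose $\epsilon<\gamma(b)-\frac12$. The right side of \eqref{eq:b1} is then summable over $N=2^k$. By the Borel--Cantelli lemma, $\limsup Z_n/\sqrt{\log n}\le b$ almost surely.

If $b<b_*$, choose $\epsilon<\frac12-\gamma(b)$. The product in \eqref{eq:b3} is at most $\exp(-N^c)$. Hence, almost surely, every large dyadic block contains an $n$ with $Z_n>b\sqrt L-3/L$, and the upper limit is at least $b$. Letting $b\to b_*$ completes the proof.\qed

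\section{Proof of the lower limit, Theorem \ref{thm:lower}}\label{sec:lower}
Fix $s\in\R$. In the two cases $Z_n=r_n$ and $Z_n=a_n$, define $x_n>0$ by
\[
4x_n^2=\log n-4\log\log n+s,\qquad 8x_n^2=\log n-9\log\log n+s,
\]
respectively. The second term of \eqref{eq:Lambda} tends to zero, and substitution in the first gives $\Lambda=(\gamma(s)+o(1))L$, where respectively
\[
\gamma(s)=\frac{\beta e^{-s/2}}{2\sqrt{2\pi}},\qquad \gamma(s)=\frac{\beta e^{-s/4}}{2^{5/4}\pi}.
\]
Thus $1-p_n=N^{-\gamma(s)+o(1)}$ for even $n$. The function $\gamma$ is strictly decreasing, and it equals $\frac12$ at the asserted lower limit $s_*$.

If $s<s_*$ and $\epsilon$ is small, then \eqref{eq:b2} is summable over $N=2^k$. So almost surely $Z_n>x_n-3/L>0$ for all large $n$. If $s>s_*$ and $\epsilon$ is small, then \eqref{eq:b4} is summable. So almost surely $Z_n\le x_n+3/L$ for some $n$ in every large dyadic block. Moving $x_n$ by $3/L$ changes $x_n^2$ by $o(1)$, and the theorem follows on letting $s\to s_*$.\qed

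\section{The Ginibre kernels and the tail estimates}\label{sec:kernel}
In this section $n$ is even. If $\beta=2$, let $\X=\C$ and let $\nu$ be area measure. If $\beta=1$, let $\X$ be the closed upper half-plane and let $\nu$ be area measure plus length measure on $\R$. We regard the eigenvalues of $G_n$ in $\X$ as a point process, with intensity $\rho$ relative to $\nu$. Put
\[
q=n+\beta-3,\qquad \mathsf e(u)=\sum_{j=0}^q\frac{u^j}{j!},\qquad
k(z,z')=\frac1\pi e^{-(|z|^2+|z'|^2)/2}\,\mathsf e(z\bar z').
\]
The kernel $k$ defines an orthogonal projection on $L^2(\C)$. For $\beta=2$ the process is determinantal with kernel $k$, see \cite{HKPV}.

For $\beta=1$ the process is Pfaffian \cite{BS}, with kernel
\[
K(z,z')=\begin{pmatrix}D(z,z')&\varepsilon_2D(z,z')\\ \varepsilon_1D(z,z')&\varepsilon_1\varepsilon_2D(z,z')+\frac12\sgn(z-z')\one_{z,z'\in\R}\end{pmatrix},
\]
where
\[
D(z,z')=\frac{z'-z}{\sqrt{2\pi}}\,\phi(z)\phi(z')\,\mathsf e(zz'),\qquad
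\phi(z)=e^{-z^2/2}\erfc(\sqrt2|\Im z|)^{1/2}.
\]
The operator $\varepsilon_j$ acts in the $j$th variable, by $\varepsilon f(z)=if(\bar z)$ if $\Im z>0$ and by $\varepsilon f(t)=\frac12\int_\R\sgn(u-t)f(u)\,du$ if $t\in\R$. For real $t$, integration by parts gives
\begin{equation}\label{eq:S}
\varepsilon_2D(z,t)=\frac{\phi(z)}{\sqrt{2\pi}}\Big[e^{-t^2/2}\,\mathsf e(zt)+\frac{z^{n-1}}{(n-2)!}\int_0^tu^{n-2}e^{-u^2/2}\,du\Big].
\end{equation}
The intensity is $\rho(z)=\varepsilon_2D(z,z)$. For $y=\Im z>0$ this equals
\begin{equation}\label{eq:psi}
\rho(z)=\psi(y)k(z,z),\qquad \psi(y)=\sqrt{2\pi}\,ye^{2y^2}\erfc(\sqrt2y),
\end{equation}
where $\psi\le1$ and $\psi(y)\to1$ as $y\to\infty$.

\subsection{Pointwise bounds}
Write $\langle z\rangle=1+|\Im z|$ and $\omega(z)=\exp(-\frac1{32}(|z|-\sqrt n)_+^2)$. We claim that
\begin{equation}\label{eq:k}
(1+|z-z'|)\,|k(z,z')|\le Ce^{-(|z|-|z'|)^2/8}\,\omega(z)\omega(z').
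\end{equation}
Let $\mu=|zz'|$, $\varphi=\arg(z\bar z')$ and $\pi_j=e^{-\mu}\mu^j/j!$. Then
\[
\pi k(z,z')=e^{-(|z|-|z'|)^2/2}\sum_{j\le q}\pi_je^{ij\varphi}.
\]
The Chernoff bound and Stirling's formula give
\begin{equation}\label{eq:poi}
\sum_{j\le q}\pi_j\le e^{-(\sqrt\mu-\sqrt n)_+^2},\qquad
\sqrt\mu\,\max_{j\le q}\pi_j\le Ce^{-(\sqrt\mu-\sqrt n)_+^2/2}.
\end{equation}
The weights are unimodal, so summation by parts bounds $|1-e^{i\varphi}|\,|\sum_{j\le q}\pi_je^{ij\varphi}|$ by $2\max_{j\le q}\pi_j$. Now \eqref{eq:k} follows from
\[
|z-z'|\le\big||z|-|z'|\big|+\sqrt\mu\,|1-e^{i\varphi}|,\qquad \max\{|z|,|z'|\}\le\sqrt\mu+\big||z|-|z'|\big|.
\]

Let $\beta=1$. We have $|\phi(z)|\le C\langle z\rangle^{-1/2}e^{-|z|^2/2}$ and $|z-\bar z'|^2=|z-z'|^2+4\Im z\,\Im z'$. Hence, for all $z,z'\in\C$,
\begin{equation}\label{eq:D}
|D(z,\bar z')|^2\le C\frac{\omega(z)^2\omega(z')^2}{\langle z\rangle\langle z'\rangle}+C|k(z,z')|^2\,\one_{\Im z\Im z'>0}.
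\end{equation}
The function $r\mapsto(n-1)\log r-r^2/2$ is maximal at $\sqrt{n-1}$ and has second derivative at most $-1$. So \eqref{eq:S} and Stirling's formula give, for real $t$,
\begin{equation}\label{eq:S2}
|\varepsilon_2D(z,t)|\le C\langle z\rangle^{-1/2}\big(|k(z,t)|+e^{-(|z|-\sqrt{n-1})^2/2}\big)\le C\langle z\rangle^{-1/2}\omega(z).
\end{equation}
Integrating the middle expression over real $z$ and using \eqref{eq:k}, we see that $\varepsilon_1\varepsilon_2D$ is bounded on $\R^2$. Note also that $\rho\le C\omega$ for both values of $\beta$.

\subsection{The generating functional}
For a function $h$ on $\X$, extended by zero to $\C$, let
\[
V(h)=\iint_{\C^2}|h(z)h(z')|\,|k(z,z')|^2\,d^2z\,d^2z'+\Big(\int_\X\frac{|h(z)|\,\omega(z)}{\langle z\rangle}\,d\nu(z)\Big)^2 .
\]

\begin{lemma}\label{lem:gen}
There is an absolute constant $C$ such that, for bounded measurable $h\ge-1$ with $V(h)\le1/C$,
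\[
\Big|\log\E\prod_{\lambda\in\X\cap\spec G_n}(1+h(\lambda))-\int h\rho\,d\nu\Big|\le CV(h).
\]
\end{lemma}

\begin{proof}
For $\beta=2$ the expectation is the Fredholm determinant of the kernel $A=\sgn(h)|h|^{1/2}k|h|^{1/2}$, and $\|A\|_\HS^2\le V(h)$.

For $\beta=1$, multiply the two rows and the two columns of $K$ belonging to each real point $t$ by $\omega(t)^{-1/2}$ and $\omega(t)^{1/2}$ respectively. This changes no Pfaffian. By \eqref{eq:D}, \eqref{eq:S2} and the boundedness of $\varepsilon_1\varepsilon_2D$ on $\R^2$, the squared modulus of each entry of the new kernel $K$ is at most
\[
C\frac{\omega(z)\omega(z')}{\langle z\rangle\langle z'\rangle}+C|k(z,z')|^2\,\one_{z,z'\notin\R}.
\]
The expectation is a Fredholm Pfaffian. By \cite{Ra}, its square is the Fredholm series of
\[
A=\sgn(h)|h|^{1/2}J^{-1}K|h|^{1/2},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Here $\|A\|_\HS^2\le CV(h)$ and $\int\tr A(z,z)\,d\nu=2\int h\rho\,d\nu$.

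In both cases the series converges absolutely by Hadamard's inequality. It equals $\exp(\int\tr A(z,z)\,d\nu)\det_2(1+A)$, where $\det_2$ is the Hilbert--Carleman determinant \cite{GGK}. Finally, $\big|\log|\det_2(1+A)|\big|\le\|A\|_\HS^2$ when $\|A\|_\HS\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $\Omega=\{\ell(z)>\sqrt n+x\}$. Let $\#$ be the number of eigenvalues in $\Omega\cap\X$, and let $\Lambda=\E\#$.

For $|z|=\sqrt n+u$ with $x\le u\le L$, Cram\'er's moderate deviation theorem for the Poisson law gives
\[
\pi k(z,z)=(1+o(1))\frac{e^{-2u^2}}{2\sqrt{2\pi}\,u}.
\]
Larger $u$ contribute negligibly, by \eqref{eq:poi}. Integration gives $\int_\Omega k(z,z)\,d^2z=(1+o(1))\mu_n(x)$. For $\ell(z)=\Re z$ one uses here that $u=\Re z-\sqrt n+(\Im z)^2/(2\sqrt n)+O(L^2/\sqrt n)$.

When $\beta=1$, the upper half-plane contributes half of this integral, asymptotically, by \eqref{eq:psi}. On the real line, \eqref{eq:S} and Stirling's formula give $\rho(\pm(\sqrt n+u))=\Theta(e^{-u^2})$ for $x\le u\le L$, and \eqref{eq:S2} handles larger $u$. This proves \eqref{eq:Lambda}.

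The restriction of $k$ to $\{|z|>\sqrt n+x\}$ is diagonalized by the functions $z^je^{-|z|^2/2}$. Its largest eigenvalue is $\Pr[\mathrm{Poisson}((\sqrt n+x)^2)\le q]\le e^{-x^2}$. Therefore
\[
\iint_{\Omega^2}|k|^2\le e^{-x^2}\int_\Omega k(z,z)\,d^2z\le Ce^{-x^2}\Lambda .
\]
The integral of $\langle z\rangle^{-1}$ over a circle of radius $r$ is $O(\log(2+r))$, so the second term of $V(\one_{\Omega\cap\X})$ is at most $N^{-c}$. Thus $V(\one_{\Omega\cap\X})\le N^{-c}(1+\Lambda)$.

Lemma \ref{lem:gen} with $h=-\one_{\Omega\cap\X}$ gives (2). If $\Lambda\le1$, the lemma with $h=\one_{\Omega\cap\X}$ gives $\E2^{\#}\le e^2$. Consequently
\[
\Pr[\#\ge1]\le\Lambda\le L^2\Pr[\#\ge1]+O(L^22^{-L^2}),
\]
and (1) follows because $\Lambda\ge N^{-2}$.
\end{proof}

\section{Resolvent estimates outside the disc}\label{sec:res}

\begin{lemma}\label{lem:res}
Let $n$ be even and let $w\in\C$ satisfy $x:=|w|-\sqrt n\ge\frac18\sqrt L$. Put $\theta=1-n/|w|^2$ and $R=(G_n-w)^{-1}$. The following hold uniformly in $w$.
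\begin{enumerate}
\item W.o.p.\ the disc $\{|z-w|\le x/2\}$ contains at most $\log L$ eigenvalues of $G_n$, and it contains none if $x\ge L$.
\item On the event $\dist(w,\spec G_n)\ge L^{-4}$, we have $\|R\|_\HS^2\prec\theta^{-1}$.
\item If $x\ge L$, then $\|R\|^2\prec\theta^{-1}x^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Eigenvalues near $w$.}
Let $\Omega$ be the union of the disc and its mirror image, intersected with $\X$. It has measure $O(x^2)$, and $\omega\le e^{-cx^2}$ on it. By \eqref{eq:k}, Lemma \ref{lem:gen} applies to $h=e^{c'x^2}\one_\Omega$ if $c'$ is small. It shows that $\Omega$ contains $j$ or more eigenvalues with probability at most $2e^{-c'jx^2}$. This proves (1).

\smallskip
\emph{Eigenvalues far from $w$.}
Let $g(z)=|z-w|^{-2}\one_{|z-w|>x/2}$. Let $\tilde g=g$, except that $\tilde g(z)=g(z)+g(\bar z)$ for nonreal $z$ when $\beta=1$. Fix $p\ge1$ and take $h=e^{p\tilde g}-1\le p\tilde g+C_p\tilde g^2$.

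We have $\int_\C g^2\le Cx^{-2}$. The integral of $g$ along any line or circle is at most $C/x$, and along the line $\Im z=y$ it is at most $C/(x+|y-\Im w|)$. Since $\int|k(z,z')|^2d^2z'\le1/\pi$, the Cauchy--Schwarz inequality gives $V(h)\le C_p/x$. Moreover, by \eqref{eq:psi} and \eqref{eq:poi},
\[
\int\tilde g\rho\,d\nu\le\frac1\pi\int_{|z|\le\sqrt n}\frac{d^2z}{|z-w|^2}+\frac Cx=\log\frac1\theta+\frac Cx .
\]
So Lemma \ref{lem:gen} yields $\E\exp(p\sum_{\lambda\in\spec G_n}g(\lambda))\le C_p\theta^{-p}$ for every $p$. Therefore
\begin{equation}\label{eq:far}
\exp\sum_{\lambda\in\spec G_n}g(\lambda)\prec\theta^{-1}\le\sqrt N .
\end{equation}

\smallskip
\emph{The Schur form.}
The matrix $G_n$ is unitarily conjugate to a block upper triangular matrix $T$ with diagonal blocks $B_1,B_2,\dots$. Given these blocks, the entries above them are independent standard Gaussians of type $\beta$, see \cite{HKPV,Ed}. All blocks are $1\times1$ if $\beta=2$.

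If $\beta=1$, each pair $\lambda_j,\bar\lambda_j$ of nonreal eigenvalues has a $2\times2$ block, with $\|B_j\|_\HS^2=2|\lambda_j|^2+d_j^2$. By \cite{Ed}, given the eigenvalues, the variables $d_j\ge0$ are independent, with densities proportional to $u(u^2+4(\Im\lambda_j)^2)^{-1/2}e^{-u^2/2}$. In particular $d_j^2$ is stochastically dominated by an exponential variable of mean $2$.

Set $A_j=(B_j-w)^{-1}$ and $\alpha_j=\|A_j\|_\HS^2$. For a $1\times1$ block $\alpha_j=|\lambda_j-w|^{-2}$, and for a $2\times2$ block
\[
\alpha_j=|\lambda_j-w|^{-2}+|\bar\lambda_j-w|^{-2}+d_j^2\,|\lambda_j-w|^{-2}|\bar\lambda_j-w|^{-2}.
\]
Call a block \emph{far} if its eigenvalues lie outside the disc in (1), and \emph{near} otherwise. Let $s_k$ be the sum of $\alpha_j$ over the far blocks with $j\le k$.

For far blocks the coefficients of the $d_j^2$ are $O(L^{-2})$. By \eqref{eq:far} their sum is w.o.p.\ at most $4L/x^2\le C$. The terms involving $d_j^2$ therefore add up to a variable with bounded conditional exponential moments of every fixed order. It follows that, for any fixed $\kappa\in(0,\frac12)$, w.o.p.\ (1) holds and
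\[
e^{s_k}\le N^\kappa\theta^{-1},\qquad s_k\le L,\qquad d_k^2\le L^{3/2}\qquad\text{for all }k.
\]
We condition on diagonal blocks with these properties. Then far blocks have $\alpha_j\le CL^{-1/2}$. On the event in (2), near blocks have $\alpha_j\le L^{18}$. If $x\ge L$, all blocks are far and $\alpha_j\le Cx^{-2}$.

\smallskip
\emph{The Hilbert--Schmidt norm.}
Let $R_j$ be the inverse of the corner of $T-w$ made of the first $j$ blocks, and let $g_j$ be the Gaussian block above $B_j$. Then $R_j$ is obtained from $R_{j-1}$ by padding with zeros and appending the columns
\[
C_j=\begin{pmatrix}-R_{j-1}g_jA_j\\A_j\end{pmatrix}.
\]
Put $\tau_j=1+\|R_j\|_\HS^2$, with $\tau_0=1$, and write $\|C_j\|_\HS^2=\alpha_j\tau_{j-1}\chi_j$. Thus $\tau_k=\prod_{j\le k}(1+\alpha_j\chi_j)$.

Let $\E_{j-1}$ denote expectation given $g_1,\dots,g_{j-1}$. Conditionally, $\chi_j$ has mean one and is a nonnegative constant plus a nonnegative Gaussian quadratic form. It is thus a convex combination of $1$ and squares of standard real Gaussians. By convexity,
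\[
\E_{j-1}e^{u\chi_j}\le(1-2u)^{-1/2},\qquad 0\le u<\tfrac12 .
\]
In particular all $\chi_j\le L^2$ w.o.p. The near blocks then contribute at most $(1+L^{20})^{\log L}=N^{o(1)}$ to $\tau_k$. The $p$th moment of the product over far blocks is at most $e^{p(1+o(1))s_k}$. Hence
\begin{equation}\label{eq:tau}
\tau_k\prec e^{s_k},
\end{equation}
which proves (2).

\smallskip
\emph{The operator norm.}
Let $x\ge L$. With zero padding, $S_k:=R_kR_k^*=\sum_{j\le k}C_jC_j^*$, and
\[
\E_{j-1}C_jC_j^*=\alpha_jS_{j-1}+(0\oplus A_jA_j^*).
\]
The matrices $0\oplus A_jA_j^*$ occupy disjoint diagonal blocks, so their sum has norm at most $Cx^{-2}$. By \eqref{eq:tau}, w.o.p.\ $\|C_jC_j^*\|\le K_k:=N^\kappa x^{-2}e^{s_k}$ for all $j\le k$.

We use the matrix Chernoff bound for adapted sequences, which follows from \cite[Lemma 2.1]{Tr}. If $0\le Y_j\le K$ are adapted $n\times n$ matrices and $0<u\le1$, then with probability at least $1-ne^{-t}$,
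\[
\sum_jY_j\le(1+u)\sum_j\E_{j-1}Y_j+Kt/u .
\]
Apply it to $Y_j=C_jC_j^*\one\{\|C_jC_j^*\|\le K_k\}$, $j\le k$, with $u=1/L$ and $t=L^2$. Put $U_k=\sum_{j\le k}\alpha_j\|S_{j-1}\|$ and $K'=N^{2\kappa}x^{-2}$. We obtain, w.o.p.\ for all $k$,
\[
\|S_k\|\le(1+1/L)U_k+K'e^{s_k}.
\]
Thus $U_k\le e^{(1+1/L)\alpha_k}U_{k-1}+K'\alpha_ke^{s_{k-1}}$, and by induction $U_k\le K's_ke^{(1+1/L)s_k}$. Since $s_k\le L$, this gives $\|S_k\|\le CLK'e^{s_k}$. As $\kappa$ is arbitrary, (3) follows.
\end{proof}

\section{Proof of the correlation estimate}\label{sec:cor}
For $w_0\in\C$ and integers $1\le j\le L/3$, let $\Gamma_j(w_0)$ be the circle with center $w_0$ and radius $3jL^{-3}\le L^{-2}$. For even $n$ define the random set
\[
\mathcal R_n=\{w:\ \sqrt n+\tfrac16\sqrt L\le|w|\le2\sqrt n,\ \ \dist(w,\spec G_n)\ge L^{-3}\}.
\]

\begin{lemma}\label{lem:circ}
Fix $\epsilon\in(0,\frac14)$ and $\kappa>0$, and let $n$ be even. W.o.p.\ the following hold.
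\begin{enumerate}
\item For every $w_0$ with $\sqrt n+\frac15\sqrt L\le|w_0|\le\frac32\sqrt n$, some $\Gamma_j(w_0)$ lies in $\mathcal R_n$.
\item For all $w\in\mathcal R_n$ and $n\le m\le n+N^{1/2-\epsilon}$,
\[
\Big|\frac{\det(w-G_m)}{w^{m-n}\det(w-G_n)}-1\Big|\le\frac12 .
\]
\item For all $w\in\mathcal R_n$ and $m\in\{n,n+1\}$, we have $\|(G_m-w)^{-1}\|_\HS^2\le N^{1/2+\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:res} on a net of mesh $N^{-1}$. Each $w_0$ has at most $\log L$ eigenvalues within distance $1$, and each eigenvalue is within $L^{-3}$ of at most one of the circles around $w_0$. This gives (1).

Write $R(w)=(G_n-w)^{-1}$. If $\|R(w')\|\le\sqrt N$ and $|w-w'|\le N^{-1}$, then
\begin{equation}\label{eq:net}
R(w)=(1-(w-w')R(w'))^{-1}R(w'),
\end{equation}
where the first factor has norm at most $2$ and commutes with $R(w')$. Hence Lemma \ref{lem:res}(2) gives $\|R(w)\|_\HS^2\prec\sqrt N$ simultaneously for all $w$ in the $\frac12L^{-3}$-neighborhood $\mathcal R_n'$ of $\mathcal R_n$. This proves (3) for $m=n$.

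For (2), condition on a matrix $G_n$ with $\|R(w)\|_\HS^2\le N^{1/2+\epsilon/4}$ on $\mathcal R_n'$. Let $k=m-n$, and write
\[
G_m=\begin{pmatrix}G_n&U\\V&H\end{pmatrix},\qquad \Xi=H-VR(w)U .
\]
By the Schur complement formula, the quantity inside the absolute value in (2) is
\[
f(w)=\det(1-\Xi/w)-1=\sum_{j=1}^k(-w)^{-j}e_j ,
\]
where $e_j$ is the sum of the principal $j\times j$ minors of $\Xi$.

Given $U$, the rows of $\Xi$ are independent, centered and identically distributed. Distinct principal minors are therefore orthogonal. The second moment of a minor indexed by a set $\mathcal I$ of size $j$ is $j!$ times the determinant of the covariance matrix of a row restricted to $\mathcal I$. By Hadamard's inequality this is at most $j!\prod_{i\in\mathcal I}(1+\|R(w)U_i\|^2)$, where the $U_i$ are the columns of $U$. Averaging over $U$ gives
\[
\E|w^{-j}e_j|^2\le\big(k(1+\|R(w)\|_\HS^2)/|w|^2\big)^j\le N^{-\epsilon j/2}.
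\]
Since $e_j$ is a Gaussian polynomial of degree at most $2j$, hypercontractivity gives $\|f(w)\|_p\le\sum_{j\ge1}(p-1)^jN^{-\epsilon j/4}\le C_pN^{-\epsilon/4}$ for every $p\ge2$. The function $f$ is holomorphic on $\mathcal R_n'$, so $\sup_{\mathcal R_n}|f|^p\le CL^6\int_{\mathcal R_n'}|f|^p$. Markov's inequality with large $p$ proves (2).

Finally take $m=n+1$, so that $U$ is a column and $V$ is a row. Block inversion gives
\[
(G_{n+1}-w)^{-1}=(R\oplus0)+\frac{\det(G_n-w)}{\det(G_{n+1}-w)}\begin{pmatrix}-RU\\1\end{pmatrix}\begin{pmatrix}-VR&1\end{pmatrix}.
\]
By (2), the scalar factor is at most $2/|w|$ in modulus. Also $\|RU\|,\|VR\|\prec N^{1/4}$, simultaneously on $\mathcal R_n$ by \eqref{eq:net}. The last term therefore has Hilbert--Schmidt norm $\prec1$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cor}]
Suppose one of $Z(G_n)$, $Z(G_m)$ exceeds $\frac14\sqrt L$, and let $w_0$ be an eigenvalue attaining it. By \eqref{eq:rad} and Lemma \ref{lem:circ}(1), w.o.p.\ some $\Gamma_j(w_0)$ lies in $\mathcal R_n$. By Lemma \ref{lem:circ}(2) and Rouch\'e's theorem, $G_n$ and $G_m$ have the same number of eigenvalues inside this circle. So the other matrix has an eigenvalue within $L^{-2}$ of $w_0$. Since $\ell$ is $1$-Lipschitz and $\sqrt m-\sqrt n\le N^{-\epsilon}$, the claim follows.
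\end{proof}

\section{Smooth observables and the comparison estimate}\label{sec:comp}

\subsection{Detecting eigenvalues}
Fix $\delta\in(0,\frac1{16}]$ and let $\eta=N^{-1/4-\delta}$. For an $n\times n$ matrix $Y$, let $\sigma_i$ be the singular values of $Y-w$, and define
\[
Q(Y,w)=\sum_i\frac{\eta^2}{\sigma_i^2+\eta^2}=\frac\eta{2i}\tr\G(\eta).
\]
If $w$ is an eigenvalue of $Y$, then $Q(Y,w)\ge1$. There is a partial converse.

\begin{lemma}\label{lem:max}
If $Q(Y,w_0)\ge\frac12$ and $Q(Y,\cdot)\le\frac14$ on a circle centered at $w_0$, then $Y$ has an eigenvalue inside the circle.
\end{lemma}

\begin{proof}
On the circle every $\sigma_i^2\ge3\eta^2$, so $\eta^2\|(Y-w)^{-1}\|_\HS^2\le\frac43Q(Y,w)\le\frac13$. If there were no eigenvalue inside, the maximum principle for the resolvent would give $Q(Y,w_0)\le\eta^2\|(Y-w_0)^{-1}\|_\HS^2\le\frac13$.
\end{proof}

Let $\mathcal A_n=\{\sqrt n+\frac15\sqrt L\le|w|\le\sqrt n+N^{1/4}\}$. For $\mathcal N$, $(x_n)$ and $\bY$ as in Section \ref{sec:est}, define
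\begin{gather*}
M_n=\max\{Q(Y_n,w):\ w\in\mathcal A_n,\ \ell(w)\ge\sqrt n+x_n+1/L\},\\
\Phi^+=\max_{n\in\mathcal N}M_n,\qquad\Phi^-=\min_{n\in\mathcal N}M_n,\qquad
\Phi^0=\max_{n\in\mathcal N}\ \max_{w_0\in\mathcal A_n}\ \min_j\ \max_{w\in\Gamma_j(w_0)}Q(Y_n,w).
\end{gather*}
On the event \eqref{eq:rad} for all $Y_n$, and by Lemma \ref{lem:max}, respectively,
\begin{equation}\label{eq:detect}
W^\pm>1/L\ \Longrightarrow\ \Phi^\pm\ge1,\qquad\qquad
\Phi^\pm\ge\tfrac12\text{ and }\Phi^0\le\tfrac14\ \Longrightarrow\ W^\pm>0 .
\end{equation}
If each $Y_n$ has the law of $G_n$, then parts (1) and (3) of Lemma \ref{lem:circ} show that
\begin{equation}\label{eq:Phi0}
\Phi^0\le\eta^2N^{1/2+\delta}=N^{-\delta}\quad\text{w.o.p.}
\end{equation}
For odd sizes we use the lemma at the preceding even size.

Call $F(\bY)$ \emph{admissible} if it is a smooth $[0,1]$-valued function of at most $N^C$ variables $Q(Y_n,w)$, with each $w$ in the range \eqref{eq:range}, and if at every point
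\begin{equation}\label{eq:adm}
\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}F|\le L^C,\qquad k=1,2,3.
\end{equation}

\begin{lemma}\label{lem:reduce}
Suppose that each $Y_n$ has the law of $X_n$ or of $G_n$, and that each $Y_n'$ has the law of $G_n$. If $|\E F(\bY)-\E F(\bY')|\le N^{-c}$ for all admissible $F$, then $\bY\approx\bY'$.
\end{lemma}

\begin{proof}
Let $\Phi$ be one of $\Phi^+,\Phi^-,\Phi^0$. The function $Q(Y,\cdot)$ is Lipschitz with constant $n/\eta$. Replacing each maximum over a continuum by a maximum over a net of mesh $N^{-2}$ therefore changes $\Phi$ by $o(1)$.

Next replace each $\max_iq_i$ by $L^{-2}\log\sum_ie^{L^2q_i}$, and each minimum by the analogous expression. This changes $\Phi$ by $O(1/L)$. The derivatives of these functions are, up to powers of $L^2$, cumulants of the indicators of a single random index, so they satisfy \eqref{eq:adm}. By the chain rule, \eqref{eq:adm} is preserved under a bounded number of compositions. Composing with a fixed smooth step function, we obtain an admissible $F$ with $\one\{\Phi\ge u+\frac1{10}\}\le F\le\one\{\Phi\ge u\}$, for any given $u$. Hence
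\[
\Pr[\Phi(\bY)\ge u+\tfrac1{10}]\le\Pr[\Phi(\bY')\ge u]+N^{-c},
\]
and likewise with $\bY$ and $\bY'$ exchanged.

Take $\Phi=\Phi^0$ and $u=\frac1{10}$. By \eqref{eq:Phi0}, both families satisfy $\Phi^0\le\frac14$ with probability at least $1-2N^{-c}$. Now take $\Phi=\Phi^\pm$ and $u=\frac12$, and use \eqref{eq:detect}.
\end{proof}

\subsection{Replacing the entries}
We first bring \eqref{eq:ll} down to the scale $\eta$. Since $\Delta\ge n^{-1/2}$, we have $s_0\ge\eta$ and $v\le Cn^{2\kappa}/(ns_0)$. So $\G_{ab}(s_0)\prec n^{2\kappa}/(ns_0)$ unless $|a-b|=n$, in which case a term $O(n^{-1/2})$ is added. The function $s\,\Im\G_{aa}(s)$ is increasing. Thus, simultaneously for $s\le s_0$,
\[
|\partial_s\G_{ab}(s)|\le s^{-1}\sqrt{\Im\G_{aa}(s)\,\Im\G_{bb}(s)}\prec\frac{n^{2\kappa}}{ns^2}.
\]
Integrating from $\eta$ to $s_0$, and recalling that $\kappa$ is arbitrary, we obtain
\begin{equation}\label{eq:ll2}
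\G_{ab}(\eta)\prec\frac1{N\eta}+N^{-1/2}\,\one_{|a-b|=n}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $F$ be admissible. Replace the entries $\xi_{i,j}$, $i,j<2N$, by Gaussians one at a time, simultaneously in all the corners. Consider the step at $(i,j)$ and a variable $Q(Y_n,w)$ with $n\ge\max\{i,j\}$. Let $E$ be the $2n\times2$ matrix whose columns are the coordinate vectors with indices $i$ and $n+j$. Write $\G=\G(\eta)$ and $\Pi=E^*\G E$.

By \eqref{eq:ll2}, $\|\Pi\|\prec\gamma$, where $\gamma=N^{-3/4+\delta}$ if $i\ne j$ and $\gamma=N^{-1/2}$ if $i=j$. Changing the entry adds $EVE^*$ to $\G^{-1}$, for a Hermitian $2\times2$ matrix $V$, and turns $\Pi$ into $(1+\Pi V)^{-1}\Pi$. So the bound $\|\Pi\|\prec\gamma$ holds simultaneously for all values of the entry of modulus at most $N^{1/10}$.

The $k$th derivative of $Q$ in the direction $V$ is
\[
\frac{\eta}{2i}(-1)^kk!\,\tr\big(\G E\,V(\Pi V)^{k-1}E^*\G\big).
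\]
The Ward identity gives $\eta\|\G E\|_\HS^2=\eta\|E^*\G\|_\HS^2=\Im\tr\Pi$. For $\|V\|\le1$ and $k\le3$, the derivative is therefore at most $C\|\Pi\|^k\prec\gamma^k$. By \eqref{eq:adm}, the third derivatives of $F$ in the real and imaginary parts of the entry are $\prec\gamma^3$, throughout the above range of values. They are also bounded by $N^C$ deterministically.

Expand $F$ to second order around the value $0$ of the entry. The real and imaginary parts of $\xi_{i,j}$ have the same means and covariances as those of the Gaussian, so these terms cancel in expectation. As all moments are finite, the step changes $\E F$ by at most $N^{o(1)}\gamma^3$. The total change is at most
\[
N^{o(1)}\big(N^2N^{-9/4+3\delta}+N\cdot N^{-3/2}\big)\le N^{-c}.
\]
Lemma \ref{lem:reduce} completes the proof.
\end{proof}

\section{Proof of the decorrelation estimate}\label{sec:decor}
Let $\mathcal N$ and $\epsilon$ be as in Proposition \ref{prop:decor}, and take $\delta=\epsilon/4$ in the definition of $\eta$. For $0<t<1$ put
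\[
Y_n(t)=\sqrt t\,G_n+\sqrt{1-t}\,G^{(n)},\qquad n\in\mathcal N .
\]
Each $Y_n(t)$ has the law of $G_n$. Fix $n<m$ in $\mathcal N$, and let $w'$ satisfy \eqref{eq:range} for the size $m$. Define
\begin{gather*}
M=Y_m(t)-w',\qquad P=\eta^2(M^*M+\eta^2)^{-1},\qquad\tilde P=\eta^2(MM^*+\eta^2)^{-1},\\
\vartheta=1-\frac{tn}m\ge\frac{m-n}m\ge\tfrac12N^{-1/2+\epsilon}.
\end{gather*}
The matrices $P$ and $\tilde P$ are smoothed projections onto the singular vectors of $M$ with small singular values. They are the diagonal blocks of $-i\eta\G(\eta)$, so by \eqref{eq:ll2} their diagonal entries are $\prec1/N$. Let $\mathcal F$ be the $\sigma$-field generated by $G_n$ and $G^{(n)}$. Vectors in $\C^n$ are padded with zeros to lie in $\C^m$.

\begin{lemma}\label{lem:overlap}
Uniformly in the parameters, for every $\mathcal F$-measurable unit vector $v\in\C^n$,
\[
\|P^{1/2}v\|^2+\|\tilde P^{1/2}v\|^2\prec\frac1{N\vartheta^2}.
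\]
\end{lemma}

\begin{proof}
We treat $P$. The proof for $\tilde P$ is the same, with all matrices replaced by their adjoints.

The first $n$ rows of $M$ form the matrix $(B\ \ 0)+W\Sigma$. Here $B=\sqrt t\,G_n-w'$, and $W$ is a standard $n\times m$ Gaussian matrix, independent of $\mathcal F$ and of the other rows of $M$. The matrix $\Sigma$ is diagonal, with $n$ entries $\sqrt{1-t}$ followed by $m-n$ entries $1$. Thus $\tr\Sigma^2=m\vartheta$, and $T=\Sigma P\Sigma$ satisfies
\begin{equation}\label{eq:trT}
\tr T\prec\vartheta .
\end{equation}

Apply Lemma \ref{lem:res}(3) at the point $w'/\sqrt t$. There $\theta\ge\vartheta$ and $x\ge\theta|w'|/(2\sqrt t)\ge L$. We get $\|B^{-1}\|^2\prec1/(N\vartheta^3)$. Let $y=(B^*)^{-1}v$. Then
\begin{equation}\label{eq:v}
v=M^*y-\Sigma W^*y,\qquad\|y\|^2\prec\frac1{N\vartheta^3},\qquad\|P^{1/2}M^*y\|\le\eta\|y\| .
\end{equation}

It remains to bound $\|T^{1/2}W^*y\|$, although $T$ depends on $W$. Choose $\mathcal F$-measurable orthonormal vectors $e,e'\in\R^n$ whose span contains $\Re y$ and $\Im y$. Let $\Pi$ be the orthogonal projection onto their complex span. Put $M'=(1-\Pi)M$, and define $T'$ from $M'$ as $T$ was defined from $M$. Since $M^*M=M'^*M'+M^*\Pi M$, the matrix $T'-T$ is nonnegative and has rank at most two.

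Let $E$ be the projection onto two top eigenvectors of $T'$. By interlacing,
\[
\tr\big((1-E)T'\big)\le\tr T .
\]
Given $\mathcal F$, the vector $g=W^*e$ is standard Gaussian and independent of $M'$, hence of $T'$ and $E$. So $\|Eg\|\prec1$ and $\|T'^{1/2}(1-E)g\|^2\prec\tr((1-E)T')$. Using $T\le T'$ and \eqref{eq:trT}, we find
\[
\|T^{1/2}g\|\le\|T\|^{1/2}\|Eg\|+\|T'^{1/2}(1-E)g\|\prec\sqrt\vartheta .
\]
The same bound holds for $W^*e'$. Therefore $\|P^{1/2}\Sigma W^*y\|=\|T^{1/2}W^*y\|\prec\sqrt\vartheta\,\|y\|$. Since $\eta^2\le\vartheta$, \eqref{eq:v} now gives $\|P^{1/2}v\|^2\prec\vartheta\|y\|^2\prec1/(N\vartheta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decor}]
Let $\nabla_{n,w}$ be the gradient of $Q(\cdot,w)$ at $Y_n(t)$ for the real inner product $\langle A,A'\rangle=\Re\tr A^*A'$, padded with zeros when necessary. If $Y_n(t)-w=\sum_i\sigma_iu_iv_i^*$ is a singular value decomposition, then
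\[
\nabla_{n,w}=-\sum_ic_iu_iv_i^*,\qquad c_i=\frac{2\eta^2\sigma_i}{(\sigma_i^2+\eta^2)^2}\le\frac1\eta\cdot\frac{\eta^2}{\sigma_i^2+\eta^2}.
\]
By \eqref{eq:ll2}, $\sum_ic_i\le Q(Y_n(t),w)/\eta\prec1/\eta$. The same formula at $(m,w')$ shows that $\nabla_{m,w'}=\tilde P^{1/2}AP^{1/2}$ with $\|A\|\le1/\eta$. For $n<m$ the vectors $u_i,v_i$ can be chosen $\mathcal F$-measurable. Lemma \ref{lem:overlap} therefore gives
\begin{equation}\label{eq:grad}
|\langle\nabla_{n,w},\nabla_{m,w'}\rangle|\le\frac1\eta\sum_ic_i\,\|\tilde P^{1/2}u_i\|\,\|P^{1/2}v_i\|\prec\frac1{\eta^2N\vartheta^2}.
\end{equation}
Moreover,
\[
\vartheta=(1-t)\frac nm+\frac{m-n}m\ge\frac12\big(1-t+N^{-1/2+\epsilon}\big).
\]

Let $F$ be admissible. The covariance of the entries within each $Y_n(t)$ does not depend on $t$. Corresponding real coordinates of two different matrices have covariance $t/\beta$. Gaussian interpolation thus gives
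\[
\frac d{dt}\E F(\bY(t))=\frac1{2\beta}\sum_{n\ne m}\sum_{w,w'}\E\big[\partial_{(n,w)}\partial_{(m,w')}F\cdot\langle\nabla_{n,w},\nabla_{m,w'}\rangle\big].
\]
For each $t$, \eqref{eq:grad} holds simultaneously for all terms, and the gradients are deterministically bounded by $N^C$. Using \eqref{eq:adm} and integrating, we conclude that
\begin{align*}
|\E F(\bY(1))-\E F(\bY(0))|&\le\frac{N^{o(1)}}{\eta^2N}\int_0^1\frac{dt}{(1-t+N^{-1/2+\epsilon})^2}\\
&\le N^{2\delta-\epsilon+o(1)}=N^{-\epsilon/2+o(1)}.
\end{align*}
The endpoints are $\bY(1)=(G_n)_{n\in\mathcal N}$ and $\bY(0)=(G^{(n)})_{n\in\mathcal N}$, so Lemma \ref{lem:reduce} finishes the proof.
\end{proof}

\end{document}
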